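\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\rx}{\mathrm{x}}
\newcommand{\ry}{\mathrm{y}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmu}{\tilde\mu}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
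\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A chessboard estimate on the sphere and\\
Osterwalder--Schrader axioms for the $P(\Phi)_2$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Summary}
Duch, Dybalski and Jahandideh~\cite{DDJ,Jah} proved by stochastic quantization that the $P(\Phi)_2$ measures on spheres of growing radius have limit points on the plane, and that these are Euclidean invariant, reflection positive and integrate $\exp(\phi(f)^n)$ for small $f$, where $n=\deg P$. We give a short, self-contained proof of this theorem which uses no stochastic dynamics. By repeatedly folding the sphere onto hemispheres, we bound the Laplace transform of the measure in terms of its values at constant sources. These values are controlled by Jensen's inequality and Nelson's estimate. The resulting bound involves no derivatives of the test function, so it also yields the regularity axiom in the form of Glimm and Jaffe.

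\section{Introduction and the main result}

The Osterwalder--Schrader axioms~\cite{OS75} reduce the construction of a relativistic scalar quantum field to that of a probability measure on distributions which is regular, Euclidean invariant and reflection positive. Such a measure is usually obtained as a limit of finite volume measures. Round spheres are convenient finite volumes, because their rotations approximate all rigid motions of the plane. The main task is then to prove bounds which do not depend on the radius.

On the plane and on tori, such bounds follow from reflection positivity through chessboard estimates. The usual proof of these estimates tiles the space by mirror images of one cell. A large sphere has no such tiling by cells of unit size, since the chambers of every finite reflection group have diameter comparable to the radius. We observe that no tiling is needed. Reflection positivity holds across every great circle, and finitely many folds along great circles carry the whole sphere into an arbitrarily small cap. Together with a maximum principle this gives the chessboard estimate.

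\subsection*{Review of the literature}
The following works are closest to ours or are the origin of ideas used below.
\begin{itemize}
\item[$\blacksquare$] Nelson~\cite{Nel} constructed the model in finite volume, and the proof of Prop.~\ref{prop:nelson} is his argument. For fields on manifolds and their reflection positivity see~\cite{DFG,Dim}. The model on a sphere of fixed radius is studied in~\cite{BJM}.

\item[$\blacksquare$] Infinite volume measures were obtained from flat approximations by Glimm, Jaffe and Spencer~\cite{GJS} at weak coupling, by correlation inequalities when $P$ is even up to a linear term (see Guerra, Rosen and Simon~\cite{GRS}), and by Fr\"ohlich and Simon~\cite{FS} for general~$P$. Bounding the Laplace transform by the integral of the pressure is a classical strategy in flat space, see~\cite{FS} and, for the method of multiple reflections,~\cite{GJ}. Our bound on the pressure is a variant of the conditioning method of~\cite{GRS}, with smooth cutoffs in place of Neumann boundary conditions.

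\item[$\blacksquare$] The device of reflecting a maximizer appears in the proof of the abstract chessboard estimate by Fr\"ohlich, Israel, Lieb and Simon~\cite{FILS}. Frank and Lieb~\cite{FL} used it with a continuous family of reflections and inversions to prove sharp Hardy--Littlewood--Sobolev inequalities. Compositions of folding maps of the sphere were studied by Burchard, Chambers and Dranovski~\cite{BCD} in connection with symmetrization.

\item[$\blacksquare$] The limit of large spheres is due to Duch, Dybalski and Jahandideh~\cite{DDJ}. Their proof is presented in full detail in Jahandideh's thesis~\cite{Jah}. It rests on global solutions and invariant measures of a stochastic PDE, energy estimates in weighted Bessel potential spaces, and the tilting argument of Hairer and Steele~\cite{HS}. From~\cite{DDJ,Jah} we take the setting, the inclusion of the $n$-th power of the smeared field in Nelson's estimate, and the approximation of translations by rotations.
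\end{itemize}
We have not found the chessboard estimate on the sphere, Prop.~\ref{prop:chessboard}, in the literature. It is the one ingredient for which we claim novelty.

\subsection*{$P(\Phi)_2$ model and the main result}
Throughout, $n\geq4$ is even, $q:=n/(n-1)$, and $P(\tau)=\sum_{m=0}^na_m\tau^m$ is a real polynomial with $a_n>0$. An arbitrary positive coupling constant is thus absorbed in~$P$. For $R\in\bN_+$ let $\bS_R\subset\bR^3$ be the centered sphere of radius $R$, with area measure $\rho_R$ and Laplace--Beltrami operator $\Delta_R$. Let $\nu_R$ be the centered Gaussian measure on $\sD'(\bS_R)$ with covariance $G_R:=(1-\Delta_R)^{-1}$. The finite volume measure is the probability measure
\begin{equation}\label{eq:mu}
\mu_R(\rd\phi):=\frac1{\cZ_R}\exp\Big(-\int_{\bS_R}:\!P(\phi(\rx))\!:\,\rho_R(\rd\rx)\Big)\,\nu_R(\rd\phi),
\end{equation}
defined precisely in Sec.~\ref{sec:finite}. We write $\tmu_R:=\jmath_R^*\sharp\mu_R$ for its image under the stereographic pull-back $\jmath_R^*:\sD'(\bS_R)\to\sS'(\bR^2)$ of Sec.~\ref{sec:sphere}.

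\begin{dfn}\label{def:rp}
Let $\Theta(x_1,x_2):=(-x_1,x_2)$ and $(\Theta\phi)(f):=\phi(f\circ\Theta)$. Let $\cF^+$ consist of the functionals $F(\phi)=\Psi(\phi(f_1),\ldots,\phi(f_k))$, where $\Psi:\bR^k\to\bC$ is bounded and continuous and the $f_j\in\sS(\bR^2)$ vanish on $\{x_1\leq0\}$. A probability measure $\mu$ on $\sS'(\bR^2)$ is reflection positive if $\int\overline{F(\Theta\phi)}F(\phi)\,\mu(\rd\phi)\geq0$ for all $F\in\cF^+$.
\end{dfn}

\begin{thm}\label{thm:main}
Some subsequence of $(\tmu_R)_{R\in\bN_+}$ converges weakly on $\sS'(\bR^2)$. There are $r,C_0\in(0,\infty)$, depending only on $P$, such that every accumulation point $\mu$ of $(\tmu_R)_{R\in\bN_+}$ has the following properties.
\begin{itemize}
\item[(A)] $\mu$ is invariant under all translations, rotations and reflections of $\bR^2$.
\item[(B)] $\mu$ is reflection positive.
\item[(C)] For all $f$ in the ball $B:=\{f\in\sS(\bR^2):\|f\|_{L_1}+\|f\|_{L_q}\leq r\}$,
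\[
\int\exp(\phi(f)^n)\,\mu(\rd\phi)\leq2.
\]
\item[(D)] For all $f\in\sS(\bR^2)$,
\[
\int\exp(\phi(f))\,\mu(\rd\phi)\leq\exp\big(C_0(\|f\|_{L_1}+\|f\|_{L_q}^q)\big).
\]
\end{itemize}
\end{thm}

\begin{rem}
The norm defining $B$ is continuous on $\sS(\bR^2)$. Hence the existence statement and Items (A)--(C) contain the main theorem of~\cite{Jah} and~\cite{DDJ}, where the seminorm is left unspecified. Item~(D) is an addition. As in those works, nothing is claimed about uniqueness of the limit or clustering.
\end{rem}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Everything is deduced from the a priori bound of Prop.~\ref{prop:apriori} and from the symmetry and reflection positivity of $\mu_R$. A convergent subsequence is obtained in Prop.~\ref{prop:tight}. Items (C) and (D) are proved in Prop.~\ref{prop:integrability}, Item~(B) in Prop.~\ref{prop:rp_plane} and Item~(A) in Prop.~\ref{prop:euclid}.
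\end{proof}

\subsection*{Plan of the paper}
Sec.~\ref{sec:prelim} fixes notation and states three textbook facts on Gaussian variables. No result on interacting fields is quoted. In Sec.~\ref{sec:finite} we construct $\mu_R$ and show that it is reflection positive. Sec.~\ref{sec:chess} contains the chessboard estimate. In Sec.~\ref{sec:infinite} we bound the pressure and deduce the a priori bound and tightness. The properties of the limit are verified in Sec.~\ref{sec:OS}. Appendix~\ref{app} contains an elementary estimate of the regularized covariance.

\section{Preliminaries}\label{sec:prelim}
Test functions are real-valued. The constants $C,c\in(0,\infty)$ may change from line to line. They depend only on the polynomial under consideration, and never on $R$ or on the ultraviolet cutoff.

\subsection{Sphere and stereographic projection}\label{sec:sphere}
We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L_2(\bS_R)$. The norm of the Sobolev space $L_2^1(\bS_R)$ and its dual norm are
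\[
\|u\|_+:=\Big(\int(u^2+|\nabla u|^2)\,\rd\rho_R\Big)^{1/2},\qquad
\|g\|_-:=\sup_{\|u\|_+\leq1}\langle g,u\rangle=\langle g,G_Rg\rangle^{1/2}\leq\|g\|_{L_2}.
\]
An element $O\in O(3)$ acts on $\sD'(\bS_R)$ by $(O\phi)(g):=\phi(g\circ O)$. This action preserves $\nu_R$.

The stereographic parametrization of $\bS_R\setminus\{(0,0,R)\}$ and its conformal factor are
\[
\jmath_R(x):=\frac{R\,(4Rx_1,\,4Rx_2,\,|x|^2-4R^2)}{|x|^2+4R^2},\qquad
w_R(x):=\Big(1+\frac{|x|^2}{4R^2}\Big)^{-2},\qquad x\in\bR^2.
\]
In these coordinates the metric is $w_R(x)|\rd x|^2$ and $\rho_R$ is $w_R(x)\,\rd x$. Note that $w_R\geq w_1$, that $w_R\to1$ pointwise as $R\to\infty$, and that $\int w_1\,\rd x=4\pi$. For $f\in\sS(\bR^2)$ put
\[
T_Rf:=(f/w_R)\circ\jmath_R^{-1},
\]
extended by zero to the north pole. Then $T_R:\sS(\bR^2)\to C^\infty(\bS_R)$ is continuous, and by definition $(\jmath_R^*\phi)(f):=\phi(T_Rf)$. If $O\in O(2)$ is also regarded as an element of $O(3)$ fixing the third coordinate, then
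\begin{equation}\label{eq:intertwine}
T_R(f\circ O)=(T_Rf)\circ O.
\end{equation}

\subsection{Gaussian variables}
All Gaussian variables are centered and all $\sigma$-algebras are completed. The Hermite polynomials are defined by $\re^{s\tau-s^2v/2}=\sum_{m}s^mH_m(\tau,v)/m!$. For a Gaussian variable $\xi$ we set $\cE(\xi):=\exp(\xi-\bE\xi^2/2)$. We write $\|\cdot\|_p$ for the $L_p$ norm of a random variable. The following facts can be found in~\cite[Sec.~1.1]{Nua} and~\cite[Chs.~2--6]{Jan}.

\begin{lem}\label{lem:gauss}
Let $\xi,\eta$ and the elements of a linear space $\cG$ be jointly Gaussian.
\begin{itemize}
\item[(A)] $\bE[\cE(\xi)\cE(\eta)]=\exp(\bE\xi\eta)$. Consequently,
\[
\bE[H_m(\xi,\bE\xi^2)\,\cE(\eta)]=(\bE\xi\eta)^m,\qquad
\bE[H_m(\xi,\bE\xi^2)H_m(\eta,\bE\eta^2)]=m!\,(\bE\xi\eta)^m.
\]
\item[(B)] The span of $\{\cE(\zeta):\zeta\in\cG\}$ is dense in $L_2(\sigma(\cG))$. Moreover, $\bE[\cE(\xi)\,|\,\sigma(\cG)]=\cE(\xi')$, where $\xi'$ is the orthogonal projection of $\xi$ onto the closure of $\cG$.
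\item[(C)] (Hypercontractivity.) If $W$ is an $L_2$ limit of polynomials of degree at most $n$ in elements of $\cG$, then $\bP(|W|>s\|W\|_2)\leq C\exp(-cs^{2/n})$ for all $s>0$, where $C,c$ depend only on $n$.
\end{itemize}
\end{lem}

\section{Finite volume measure}\label{sec:finite}

\subsection{Wick powers}
A \emph{free field} is a Gaussian family $X=(X(g))_{g\in L_2(\bS_R)}$, on any probability space, with $\bE X(g)X(g')=\langle g,G_Rg'\rangle$. An example is $\phi$ under $\nu_R$, extended from smooth $g$ by continuity in $L_2(\nu_R)$. For an open set $A\subset\bS_R$ let $\Sigma_A$ be the $\sigma$-algebra generated by $X(g)$, $g\in C_{\mathrm c}^\infty(A)$. By density, $X(g)$ is $\Sigma_A$-measurable whenever $g\in L_2(\bS_R)$ vanishes outside $A$.

We use the same ultraviolet cutoff as~\cite{DDJ,Jah}. For integers $N,M\geq2$ let
\[
K_N:=(1-\Delta_R/N^2)^{-1},\qquad G_{N,M}:=K_NG_RK_M,\qquad X_N(\rx):=X(K_N(\rx,\cdot)),
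\]
where operators are identified with their kernels and the index $R$ is suppressed. Then $\bE X_N(\rx)X_M(\ry)=G_{N,M}(\rx,\ry)$. This kernel is continuous, so we may take $X_N$ jointly measurable. The variance $c_N:=G_{N,N}(\rx,\rx)$ does not depend on $\rx$. For a Borel set $A\subset\bS_R$ and $0\leq m\leq n$ define
\[
X_N^{:m:}(A):=\int_AH_m(X_N(\rx),c_N)\,\rho_R(\rd\rx).
\]

\begin{lem}\label{lem:wick}
Let $X$ be a free field, $A\subset\bS_R$ a Borel set and $0\leq m\leq n$.
\begin{itemize}
\item[(A)] The limit $X^{:m:}(A):=\lim_{N\to\infty}X_N^{:m:}(A)$ exists in $L_2$, and
\[
\|X^{:m:}(A)-X_N^{:m:}(A)\|_2^2\leq C\,\rho_R(A)^{2-m/n}\,N^{-1/n}.
\]
\item[(B)] Let $\xi$ be jointly Gaussian with $X$. There is a unique $u_\xi\in L_2^1(\bS_R)$ such that $\bE[X(g)\xi]=\langle g,u_\xi\rangle$ for all $g$, and
\[
\bE[X^{:m:}(A)\,\cE(\xi)]=\int_Au_\xi^m\,\rd\rho_R.
\]
\item[(C)] If $A$ is open, then $X^{:m:}(A)$ is $\Sigma_A$-measurable.
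\end{itemize}
\end{lem}

\begin{proof}
The case $m=0$ is trivial, so let $m\geq1$. For $M\geq N$, Lemma~\ref{lem:gauss}~(A) gives
\[
\|X_M^{:m:}(A)-X_N^{:m:}(A)\|_2^2
=m!\int_A\int_A\big[(G_{M,M}^m-G_{N,N}^m)-2(G_{M,N}^m-G_{N,N}^m)\big]\,\rd\rho_R\,\rd\rho_R,
\]
where the powers are taken pointwise. We use $|a^m-b^m|\leq m|a-b|(|a|+|b|)^{m-1}$ and H\"older's inequality with $\frac1n+\frac{m-1}n+\frac{n-m}n=1$. By Lemma~\ref{lem:cov}, the inner integral is at most $CN^{-1/n}\rho_R(A)^{1-m/n}$. This proves Item~(A).

The function $u_\xi$ exists because $|\bE[X(g)\xi]|\leq\|\xi\|_2\|g\|_-$. Since $\bE[X_N(\rx)\xi]=(K_Nu_\xi)(\rx)$, Lemma~\ref{lem:gauss}~(A) gives $\bE[X_N^{:m:}(A)\cE(\xi)]=\int_A(K_Nu_\xi)^m\,\rd\rho_R$. As $N\to\infty$, $K_Nu_\xi\to u_\xi$ in $L_2^1(\bS_R)$, hence in $L_n(\bS_R)$ by the Sobolev embedding at fixed $R$. This proves Item~(B).

For Item~(C) let $W:=X^{:m:}(A)$ and $\xi:=X(g)$ with $g\in L_2(\bS_R)$. Let $\xi'$ be the projection of $\xi$ onto the closure of $\{X(h):h\in C_{\mathrm c}^\infty(A)\}$. Then $\langle h,u_\xi-u_{\xi'}\rangle=0$ for all such $h$, so $u_\xi=u_{\xi'}$ almost everywhere on $A$. By Lemma~\ref{lem:gauss}~(B) and Item~(B),
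\[
\bE\big[\bE[W|\Sigma_A]\,\cE(\xi)\big]=\bE[W\cE(\xi')]=\bE[W\cE(\xi)].
\]
The variables $\cE(\xi)$ span a dense subspace of $L_2(\sigma(X))$, so $W=\bE[W|\Sigma_A]$.
\end{proof}

Note that $X^{:1:}(A)=X(\one_A)$. For a polynomial $Q(\tau)=\sum_{m=0}^nb_m\tau^m$ we set
\[
Y_A^Q(X):=\sum_{m=0}^nb_m\,X^{:m:}(A).
\]
This is finitely additive in $A$. Since $K_N$ commutes with $O(3)$, we have $\nu_R$-almost surely
\begin{equation}\label{eq:covariance}
Y^Q_A(O\phi)=Y^Q_{O^{-1}A}(\phi),\qquad O\in O(3).
\end{equation}

\subsection{Existence of the measure}

\begin{prop}\label{prop:nelson}
Let $Q$ have degree $n$ and leading coefficient $b_n>0$. There is $C\in(0,\infty)$, depending only on $Q$, such that for all $R\in\bN_+$, all Borel sets $A\subset\bS_R$ with $\rho_R(A)\leq3\pi$ and all $t\in\bR$,
\[
\bE\exp\big(tX(\one_A)-Y_A^Q(X)\big)\leq\exp\big(C(1+|t|^q)\big).
\]
\end{prop}

\begin{proof}
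Let $\varepsilon:=\frac12b_n(3\pi)^{1-n}$ and
\[
U:=Y_A^Q(X)-\varepsilon X(\one_A)^n,\qquad
U_N:=\sum_{m=0}^nb_mX_N^{:m:}(A)-\varepsilon\Big(\int_AX_N\,\rd\rho_R\Big)^n.
\]
By Young's inequality $tX(\one_A)\leq\varepsilon X(\one_A)^n+C|t|^q$, so it suffices to show that $\bE\,\re^{-U}\leq C$.

Apart from $b_n\tau^n$, each monomial of $\sum_mb_mH_m(\tau,v)$ is a multiple of $\tau^jv^k$ with $j<n$ and $j+2k\leq n$. Young's inequality therefore gives
\[
\sum_{m=0}^nb_mH_m(\tau,v)\geq\tfrac12b_n\tau^n-C(1+v)^{n/2},\qquad\tau\in\bR,\ v\geq0.
\]
By H\"older's inequality $\varepsilon(\int_AX_N\,\rd\rho_R)^n\leq\frac12b_n\int_AX_N^n\,\rd\rho_R$, and $c_N\leq C\log N$ by Lemma~\ref{lem:cov}. Hence there is a constant $C_1$ such that
\[
U_N\geq1-\beta_N,\qquad\beta_N:=C_1(\log N)^{n/2},\qquad N\geq2.
\]
For jointly Gaussian $\xi,\eta$ of variance at most $3\pi$ we have
\[
\|\xi^n-\eta^n\|_2\leq n\,\|\xi-\eta\|_4\,\|(|\xi|+|\eta|)^{n-1}\|_4\leq C\|\xi-\eta\|_2.
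\]
Together with Lemma~\ref{lem:wick}~(A) this gives $\|U-U_N\|_2\leq CN^{-1/(2n)}$. By Lemma~\ref{lem:gauss}~(C),
\[
\bP(-U>\beta_N)\leq\bP(U_N-U>1)\leq C\exp(-cN^{1/n^2}).
\]
Therefore $\bE\,\re^{-U}\leq\re^{\beta_2}+C\sum_{N\geq2}\exp(\beta_{N+1}-cN^{1/n^2})$. The series converges, and its sum depends only on $Q$.
\end{proof}

Every Borel set $A\subset\bS_R$ is a finite disjoint union of sets of area at most $3\pi$. By H\"older's inequality and Prop.~\ref{prop:nelson}, applied to positive multiples of $P$,
\begin{equation}\label{eq:Lp}
\exp(-Y_A^P)\in L_p(\nu_R)\quad\text{for all }p\in[1,\infty).
\end{equation}
The integral in Eq.~\eqref{eq:mu} is by definition $Y^P_{\bS_R}(\phi)$. Thus $\mu_R$ is well defined, and it is $O(3)$-invariant by Eq.~\eqref{eq:covariance}.

\subsection{Reflection positivity on the sphere}
For a unit vector $\omega\in\bR^3$ we denote the associated hemisphere and reflection by
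\[
\bS_R^\omega:=\{\rx\in\bS_R:\rx\cdot\omega>0\},\qquad
\Theta_\omega\rx:=\rx-2(\rx\cdot\omega)\omega.
\]

\begin{prop}\label{prop:rp}
If $F\in L_4(\nu_R)$ is complex-valued and $\Sigma_{\bS_R^\omega}$-measurable, then
\[
\int\overline{F(\Theta_\omega\phi)}F(\phi)\,\mu_R(\rd\phi)\geq0.
\]
\end{prop}

\begin{proof}
Let $g\in C_{\mathrm c}^\infty(\bS_R^\omega)$, $g_\pm:=g\pm g\circ\Theta_\omega$ and $s(\rx):=\operatorname{sgn}(\rx\cdot\omega)$, so that $g_+=sg_-$. The function $u:=G_Rg_-$ is smooth and odd under $\Theta_\omega$, so it vanishes on the equator $\{\rx\cdot\omega=0\}$. Thus $su$ is Lipschitz, $\|su\|_+=\|u\|_+=\|g_-\|_-$, and
\[
\|g_-\|_-^2=\langle g_-,u\rangle=\langle g_+,su\rangle\leq\|g_+\|_-\|g_-\|_-.
\]
It follows that $4\langle g\circ\Theta_\omega,G_Rg\rangle=\|g_+\|_-^2-\|g_-\|_-^2\geq0$. Hence for $g_1,\ldots,g_k\in C_{\mathrm c}^\infty(\bS_R^\omega)$ the symmetric matrix $\langle g_i\circ\Theta_\omega,G_Rg_j\rangle$ is positive semidefinite. By the Schur product theorem so is its entrywise exponential. For $\tilde F=\sum_jz_j\cE(\phi(g_j))$ with $z_j\in\bC$ we obtain
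\[
\int\overline{\tilde F(\Theta_\omega\phi)}\tilde F(\phi)\,\nu_R(\rd\phi)
=\sum_{i,j}\bar z_iz_j\exp\langle g_i\circ\Theta_\omega,G_Rg_j\rangle\geq0.
\]
By Lemma~\ref{lem:gauss}~(B) the left side is nonnegative for every $\Sigma_{\bS_R^\omega}$-measurable $\tilde F\in L_2(\nu_R)$. By Lemma~\ref{lem:wick}~(C) and~\eqref{eq:Lp} we may take $\tilde F=F\exp(-Y^P_{\bS_R^\omega})$. This proves the claim, since $Y^P_{\bS_R}(\phi)=Y^P_{\bS_R^\omega}(\phi)+Y^P_{\bS_R^\omega}(\Theta_\omega\phi)$ by Eq.~\eqref{eq:covariance}.
\end{proof}

\section{Chessboard estimate}\label{sec:chess}
For $g\in C(\bS_R)$ and $t\in\bR$ define the logarithmic Laplace transform and the pressure,
\[
\Lambda_R(g):=\log\int\re^{\phi(g)}\,\mu_R(\rd\phi),\qquad
p_R(t):=\frac{\Lambda_R(t\one_{\bS_R})}{4\pi R^2}.
\]
The map $g\mapsto\re^{\phi(g)}$ is continuous from $C(\bS_R)$ to $L_2(\nu_R)$. Hence, by~\eqref{eq:Lp}, both $\Lambda_R$ and $p_R$ are finite and continuous.

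\begin{dfn}
The \emph{fold} in the direction $\omega$ is the map $\pi_\omega:\bS_R\to\bS_R$ which equals the identity on $\bS_R^\omega$ and $\Theta_\omega$ on the complement.
\end{dfn}

Folds do not increase distances, because
\[
\pi_\omega\rx\cdot\pi_\omega\ry=\rx\cdot\ry+|\rx\cdot\omega|\,|\ry\cdot\omega|-(\rx\cdot\omega)(\ry\cdot\omega)\geq\rx\cdot\ry.
\]

\begin{lem}\label{lem:CS}
For all $g\in C(\bS_R)$ and all $\omega$ we have $2\Lambda_R(g)\leq\Lambda_R(g\circ\pi_\omega)+\Lambda_R(g\circ\pi_{-\omega})$.
\end{lem}

\begin{proof}
The bilinear form $(F,F'):=\int F(\Theta_\omega\phi)F'(\phi)\,\mu_R(\rd\phi)$ on real $\Sigma_{\bS_R^\omega}$-measurable elements of $L_4(\nu_R)$ is symmetric, since $\mu_R$ is $\Theta_\omega$-invariant. It is positive semidefinite by Prop.~\ref{prop:rp}. Let $F:=\exp\phi(g\one_{\bS_R^\omega})$ and $F':=\exp\phi((g\circ\Theta_\omega)\one_{\bS_R^\omega})$. Then
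\[
(F',F)=\re^{\Lambda_R(g)},\qquad(F,F)=\re^{\Lambda_R(g\circ\pi_\omega)},\qquad(F',F')=\re^{\Lambda_R(g\circ\pi_{-\omega})},
\]
and the claim is the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{lem:fold}
There are finite compositions of folds $\Pi_k$, $k\in\bN_+$, which converge uniformly on $\bS_R$ to a constant map.
\end{lem}

\begin{proof}
Let $\theta$ be the polar angle of $(\rx_1,\rx_2)$. The fold in the direction $(0,1,0)$ maps $\bS_R$ into the wedge $\{0\leq\theta\leq\pi\}$. For $0<\alpha\leq\pi/2$ the fold in the direction $(\sin\alpha,-\cos\alpha,0)$ maps $\{0\leq\theta\leq2\alpha\}$ into $\{0\leq\theta\leq\alpha\}$. After halving the wedge $k$ times, the image of $\bS_R$ lies in $\{\rx_1\geq0,\ |\rx_2|\leq2^{-k}\pi R\}$. Now repeat the procedure with $\rx_3$ in place of $\rx_2$. These further folds do not change $\rx_2$. The final image therefore lies in
\[
\{\rx\in\bS_R:\rx_1\geq0,\ |\rx_2|\leq2^{-k}\pi R,\ |\rx_3|\leq2^{-k}\pi R\},
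\]
which shrinks to the point $(R,0,0)$ as $k\to\infty$.
\end{proof}

\begin{prop}\label{prop:chessboard}
For all $R\in\bN_+$ and all Lipschitz functions $g:\bS_R\to\bR$,
\[
\Lambda_R(g)\leq\int_{\bS_R}p_R(g(\rx))\,\rho_R(\rd\rx).
\]
\end{prop}

\begin{proof}
The functional $D(h):=\Lambda_R(h)-\int p_R\circ h\,\rd\rho_R$ is continuous on $C(\bS_R)$ and vanishes on constant functions. Every $u\in C(\bS_R)$ satisfies $\int(u\circ\pi_\omega+u\circ\pi_{-\omega})\,\rd\rho_R=2\int u\,\rd\rho_R$. Taking $u=p_R\circ h$ and using Lemma~\ref{lem:CS}, we get
\begin{equation}\label{eq:submean}
2D(h)\leq D(h\circ\pi_\omega)+D(h\circ\pi_{-\omega}).
\end{equation}
Let $\cK\subset C(\bS_R)$ consist of the functions whose supremum norm and Lipschitz constant do not exceed those of $g$. If $h\in\cK$, then $h\circ\pi_\omega\in\cK$. By the Arzel\`a--Ascoli theorem $\cK$ is compact, so $D$ attains its maximum over $\cK$ at some $h$.

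By~\eqref{eq:submean}, the composition of a maximizer with any fold is again a maximizer. By induction, every $h\circ\Pi_k$ is a maximizer. By Lemma~\ref{lem:fold} these functions converge uniformly to a constant. Hence $D(g)\leq\max_{\cK}D=\lim_{k\to\infty}D(h\circ\Pi_k)=0$.
\end{proof}

\section{Infinite volume measure}\label{sec:infinite}

\subsection{A priori bound}
To bound the pressure, we write the interaction as a conditional expectation of a sum of independent terms, one for each cell of unit size.

\begin{lem}\label{lem:pressure}
There is $C_0\in(0,\infty)$ such that $p_R(t)\leq C_0(|t|+|t|^q)$ for all $R\in\bN_+$ and $t\in\bR$.
\end{lem}

\begin{proof}
Let $A_z:=\bS_R\cap(z+[0,1)^3)$ and $I:=\{z\in\bZ^3:A_z\neq\emptyset\}$. The corresponding unit cubes are disjoint and lie within distance $\sqrt3$ of $\bS_R$, so $|I|\leq CR^2$. Each $A_z$ lies in a cap of chordal radius $\sqrt3$, so $\rho_R(A_z)\leq3\pi$.

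Fix $\chi\in C_{\mathrm c}^\infty(\bR^3)$ equal to $1$ on $[0,1]^3$, and let $\chi_z$ be the restriction of $\chi(\cdot-z)$ to $\bS_R$. By the Leibniz rule,
\[
\sum_{z\in I}\|\chi_zu\|_+^2\leq\gamma^2\|u\|_+^2,\qquad
\gamma^2:=2\sup_{y\in\bR^3}\sum_{z\in\bZ^3}(\chi^2+|\nabla\chi|^2)(y-z).
\]
The constant $\gamma>0$ does not depend on $R$. For $g_z\in L_2(\bS_R)$ we have $\langle\sum_z\chi_zg_z,u\rangle\leq\sum_z\|g_z\|_-\|\chi_zu\|_+$, and therefore $\|\sum_z\chi_zg_z\|_-^2\leq\gamma^2\sum_z\|g_z\|_-^2$. It follows that the quadratic form
\[
(g,(g_z)_{z\in I})\mapsto\|g\|_-^2+\sum_{z\in I}\|g_z\|_-^2+\frac2\gamma\sum_{z\in I}\langle\chi_zg_z,G_Rg\rangle
\]
is bounded below by $\|g+\gamma^{-1}\sum_z\chi_zg_z\|_-^2\geq0$. It is thus the covariance of a Gaussian family. In other words, there are jointly Gaussian free fields $X$ and $X_z$, $z\in I$, such that the $X_z$ are independent of each other and
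\[
\bE[X_z(g')X(g)]=\langle g',\gamma^{-1}\chi_zG_Rg\rangle.
\]
Since $\chi_z=1$ on $A_z$, Lemma~\ref{lem:wick}~(B), applied to $X_z$ and to $X$, gives for all $g\in L_2(\bS_R)$
\[
\bE\big[\gamma^mX_z^{:m:}(A_z)\,\cE(X(g))\big]=\int_{A_z}(G_Rg)^m\,\rd\rho_R=\bE\big[X^{:m:}(A_z)\,\cE(X(g))\big].
\]
By Lemma~\ref{lem:gauss}~(B) this means that $X^{:m:}(A_z)=\bE[\gamma^mX_z^{:m:}(A_z)\,|\,X]$. With $Q(\tau):=P(\gamma\tau)$ we obtain
\[
tX(\one_{\bS_R})-Y^P_{\bS_R}(X)=\bE\Big[\sum_{z\in I}\big(\gamma tX_z(\one_{A_z})-Y^Q_{A_z}(X_z)\big)\,\Big|\,X\Big].
\]
The conditional Jensen inequality, independence and Prop.~\ref{prop:nelson} now yield
\[
\cZ_R\,\re^{4\pi R^2p_R(t)}\leq\prod_{z\in I}\bE\exp\big(\gamma tX_z(\one_{A_z})-Y^Q_{A_z}(X_z)\big)\leq\exp\big(CR^2(1+|t|^q)\big).
\]
By Jensen's inequality again, $\cZ_R\geq\exp(-\bE Y^P_{\bS_R})=\exp(-4\pi R^2a_0)$. Hence $p_R(t)\leq C(1+|t|^q)$, which proves the claim for $|t|\geq1$. The function $p_R$ is convex by H\"older's inequality, and $p_R(0)=0$. So $p_R(t)\leq|t|\max\{p_R(1),p_R(-1)\}\leq2C|t|$ for $|t|\leq1$.
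\end{proof}

We shall use the Schwartz norm $\|f\|_*:=\sup_{x\in\bR^2}|f(x)|/w_1(x)$.

\begin{prop}\label{prop:apriori}
For all $R\in\bN_+$ and $f\in\sS(\bR^2)$,
\begin{align}
\int\re^{\phi(f)}\,\tmu_R(\rd\phi)&\leq\exp\Big(C_0\int_{\bR^2}\big(|f|+w_R^{1-q}|f|^q\big)\,\rd x\Big),\label{eq:apriori}\\
\int\phi(f)^2\,\tmu_R(\rd\phi)&\leq C\,\|f\|_*^2.\label{eq:second}
\end{align}
\end{prop}

\begin{proof}
By Prop.~\ref{prop:chessboard} and Lemma~\ref{lem:pressure}, $\Lambda_R(T_Rf)\leq C_0\int(|T_Rf|+|T_Rf|^q)\,\rd\rho_R$. In stereographic coordinates this is~\eqref{eq:apriori}. If $\|f\|_*\leq1$, then $|f|\leq w_1\leq w_R$, so the right side of~\eqref{eq:apriori} is at most $\re^{8\pi C_0}$. The bound~\eqref{eq:second} follows from $s^2\leq\re^s+\re^{-s}$ and homogeneity.
\end{proof}

\subsection{Tightness}

\begin{prop}\label{prop:tight}
The sequence $(\tmu_R)_{R\in\bN_+}$ is tight on a separable Hilbert space continuously embedded in $\sS'(\bR^2)$. In particular, it has a subsequence converging weakly on $\sS'(\bR^2)$.
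\end{prop}

\begin{proof}
Let $(h_k)_{k\in\bN_0^2}$ be the Hermite basis of $L_2(\bR^2)$. The topology of $\sS(\bR^2)$ is generated by the norms $(\sum_k(1+|k|)^{2j}(\int fh_k\,\rd x)^2)^{1/2}$, $j\in\bN_0$, see~\cite[App.\ to Sec.~V.3]{RS}. Thus $\|h_k\|_*\leq C(1+|k|)^s$ for some $s\in\bN_0$. Moreover, the dual Hilbert spaces $E_j$, with norms
\[
\|\phi\|_{E_j}^2:=\sum_k(1+|k|)^{-2j}\phi(h_k)^2,
\]
embed continuously in $\sS'(\bR^2)$, for the strong as well as the weak-$*$ topology. By~\eqref{eq:second},
\[
\sup_{R\in\bN_+}\int\|\phi\|_{E_{s+2}}^2\,\tmu_R(\rd\phi)\leq C\sum_{k\in\bN_0^2}(1+|k|)^{-4}<\infty.
\]
Closed balls of $E_{s+2}$ are compact in $E_{s+3}$. Markov's inequality gives tightness on $E_{s+3}$, and Prokhorov's theorem gives the subsequence.
\end{proof}

\section{Integrability and Osterwalder--Schrader axioms}\label{sec:OS}
In this section $\mu$ is an arbitrary accumulation point of $(\tmu_R)_{R\in\bN_+}$. Limits $R\to\infty$ are taken along a subsequence (or subnet) on which $\tmu_R\to\mu$ weakly.

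\subsection{Integrability and regularity}

\begin{prop}\label{prop:integrability}
Items (C) and (D) of Thm.~\ref{thm:main} hold.
\end{prop}

\begin{proof}
By dominated convergence $\int w_R^{1-q}|f|^q\,\rd x\to\|f\|_{L_q}^q$. We use~\eqref{eq:apriori} to bound the integral of the bounded continuous functional $\min\{\re^{\phi(f)},k\}$, and let first $R\to\infty$ and then $k\to\infty$. This gives Item~(D).

Let $\|f\|_{L_1}+\|f\|_{L_q}\leq1$ and $K:=2C_0$. By Item~(D) and Markov's inequality, for $s,t>0$,
\[
\mu(|\phi(f)|>s)\leq2\exp(K+Kt^q-st).
\]
For $t=(s/2K)^{n-1}$ we have $Kt^q=st/2$, so the right side equals $2\re^K\exp(-cs^n)$ with $c=\frac12(2K)^{1-n}$. Hence, if $r^n<c$,
\[
\int\exp(\phi(rf)^n)\,\mu(\rd\phi)=1+\int_0^\infty r^n\re^{r^nv}\,\mu(\phi(f)^n>v)\,\rd v\leq1+\frac{2\re^Kr^n}{c-r^n}.
\]
This is at most $2$ for a sufficiently small $r>0$ depending only on $P$, which proves Item~(C).
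\end{proof}

\begin{rem}
For complex $f$ we have $|\re^{\ri\phi(f)}|=\re^{-\phi(\operatorname{Im}f)}$. Since $1<q<2$, Item~(D) gives the regularity axiom of~\cite[Sec.~6.1]{GJ}. With $|s|^m\leq m!\,(\re^s+\re^{-s})$ and H\"older's inequality it also gives the form of regularity used in~\cite{Jah}:
\[
\int|\phi(f_1)\cdots\phi(f_m)|\,\mu(\rd\phi)\leq2\re^{C_0}\,m!\prod_{j=1}^m\big(\|f_j\|_{L_1}+\|f_j\|_{L_q}\big).
\]
\end{rem}

\subsection{Reflection positivity}

\begin{prop}\label{prop:rp_plane}
The measure $\mu$ is reflection positive.
\end{prop}

\begin{proof}
Let $\omega:=(1,0,0)$ and let $F\in\cF^+$ be as in Def.~\ref{def:rp}. The functions $T_Rf_j$ vanish outside $\bS_R^\omega$, so $F\circ\jmath_R^*$ is bounded and $\Sigma_{\bS_R^\omega}$-measurable. By Eq.~\eqref{eq:intertwine} we have $\Theta\jmath_R^*\phi=\jmath_R^*\Theta_\omega\phi$. Prop.~\ref{prop:rp} thus gives $\int\overline{F(\Theta\phi)}F(\phi)\,\tmu_R(\rd\phi)\geq0$. The integrand is bounded and continuous, so the inequality passes to the limit.
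\end{proof}

\subsection{Euclidean invariance}

\begin{prop}\label{prop:euclid}
The measure $\mu$ is invariant under $O(2)$ and under all translations.
\end{prop}

\begin{proof}
Let $S_R(f):=\int\re^{\ri\phi(f)}\,\tmu_R(\rd\phi)$ and $S(f):=\int\re^{\ri\phi(f)}\,\mu(\rd\phi)=\lim_{R\to\infty}S_R(f)$. The functional $S$ is continuous on $\sS(\bR^2)$ and determines $\mu$. It therefore suffices to check its invariance for $f\in C_{\mathrm c}^\infty(\bR^2)$. For $O\in O(2)$, Eq.~\eqref{eq:intertwine} and the $O(3)$-invariance of $\mu_R$ give $S_R(f\circ O)=S_R(f)$. Hence $S(f\circ O)=S(f)$.

For translations we identify $\bR^2$ with $\bC$, fix $\alpha\in\bC$, put $\kappa:=1/(4R^2)$ and consider the M\"obius transformation
\[
M_{R,\alpha}(x):=\frac{x+\alpha}{1-\kappa\bar\alpha x},\qquad
M_{R,\alpha}'(x)=\frac{1+\kappa|\alpha|^2}{(1-\kappa\bar\alpha x)^2},\qquad
M_{R,\alpha}^{-1}=M_{R,-\alpha}.
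\]
The identity $|1-\kappa\bar\alpha x|^2+\kappa|x+\alpha|^2=(1+\kappa|\alpha|^2)(1+\kappa|x|^2)$ shows that
\begin{equation}\label{eq:isometry}
(w_R\circ M_{R,\alpha})\,|M_{R,\alpha}'|^2=w_R.
\end{equation}
So $\jmath_R\circ M_{R,\alpha}\circ\jmath_R^{-1}$ extends to an isometry of $\bS_R$, that is, to an element $O_R\in O(3)$. Put
\[
f_R:=|M_{R,\alpha}'|^2\,(f\circ M_{R,\alpha}),\qquad f_\infty:=f(\cdot+\alpha).
\]
As $R\to\infty$, we have $M_{R,\pm\alpha}(x)\to x\pm\alpha$ and $M'_{R,\alpha}(x)\to1$ uniformly on compact sets. For large $R$ the functions $f_R$ are therefore smooth and supported in a fixed disc, and $\|f_R-f_\infty\|_*\to0$. By Eq.~\eqref{eq:isometry}, $T_Rf_R=(T_Rf)\circ O_R$, so $S_R(f_R)=S_R(f)$. Using~\eqref{eq:second}, we conclude that
\[
|S_R(f_\infty)-S_R(f)|=|S_R(f_\infty)-S_R(f_R)|\leq\int|\phi(f_\infty-f_R)|\,\tmu_R(\rd\phi)\leq C\|f_\infty-f_R\|_*\to0.
\]
Thus $S(f(\cdot+\alpha))=S(f)$.
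\end{proof}

\appendix
\section{Covariance estimates}\label{app}

\begin{lem}\label{lem:cov}
There is $C\in(0,\infty)$, depending only on $n$, such that for all $R\in\bN_+$, $\rx\in\bS_R$ and $M,M'\geq N\geq2$,
\[
c_N\leq C\log N,\qquad
\|G_{M,M'}(\rx,\cdot)\|_{L_n}\leq C,\qquad
\|(G_{M,M'}-G_{N,N})(\rx,\cdot)\|_{L_n}\leq CN^{-1/n}.
\]
\end{lem}

\begin{proof}
Let $\lambda_l:=l(l+1)/R^2$ and $d_l:=(2l+1)/(4\pi R^2)$. By the addition theorem for spherical harmonics, the operator $k(-\Delta_R)$ has the kernel $\sum_{l\geq0}d_l\,k(\lambda_l)\,\mathrm P_l(\rx\cdot\ry/R^2)$, where $\mathrm P_l$ are the Legendre polynomials. As functions of $\ry$, the $\mathrm P_l(\rx\cdot\ry/R^2)$ are bounded by $1$ and orthogonal in $L_2(\bS_R)$, with squared norms $1/d_l$. So, for sequence spaces with the weights $d_l$, the map from $(k(\lambda_l))_{l\geq0}$ to the kernel is a contraction $\ell_1\to L_\infty$ and $\ell_2\to L_2$. The Riesz--Thorin theorem gives
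\begin{equation}\label{eq:HY}
\|k(-\Delta_R)(\rx,\cdot)\|_{L_n}^q\leq\sum_{l\geq0}d_l\,|k(\lambda_l)|^q.
\end{equation}
We have $d_0\leq1$ and $d_l\leq\lambda_l-\lambda_{l-1}$ for $l\geq1$. Hence every nonincreasing $\psi\geq0$ satisfies
\begin{equation}\label{eq:sum}
\sum_{l\geq0}d_l\,\psi(\lambda_l)\leq\psi(0)+\int_0^\infty\psi(\lambda)\,\rd\lambda.
\end{equation}
The first bound is~\eqref{eq:sum} with $\psi(\lambda)=(1+\lambda)^{-1}(1+\lambda/N^2)^{-2}$. The symbol of $G_{M,M'}$ lies between $0$ and $(1+\lambda)^{-1}$. The symbol of $G_{M,M'}-G_{N,N}$ lies between $0$ and
\[
\frac{1-(1+\lambda/N^2)^{-2}}{1+\lambda}\leq\frac{\min\{1,2\lambda/N^2\}}{1+\lambda}\leq2N^{-1/n}(1+\lambda)^{-1+1/(2n)}.
\]
Since $q(1-\frac1{2n})>1$, the other two bounds follow from~\eqref{eq:HY} and~\eqref{eq:sum}.
\end{proof}

\end{document}
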